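# The Godbillon–Vey number of the geodesic flow in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The Godbillon–Vey number as a volume
3. The Riccati equation of a conformal perturbation
4. The range of the Godbillon–Vey number
5. The second variation at a hyperbolic metric

## 1 Introduction

**Abstract.** We express the Godbillon–Vey number of the weak stable foliation of a pinched negatively curved manifold of any dimension through the second fundamental forms of the horospheres. For surfaces this is Mitsumatsu's formula, which shows that the number is minimal exactly at the metrics of constant curvature.

We prove that this minimality fails in every higher dimension. The Godbillon–Vey number takes all real values in each $C^2$-neighbourhood of a hyperbolic metric, already within its conformal class. For conformal perturbations which are small in $C^k$, with $k$ large, we show that the inequality and its equality case survive.

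**1. Mitsumatsu's formula.** Let a foliation of codimension $n$ on a closed oriented $(2n+1)$-manifold be defined by an $n$-form $\Omega$. Then $d\Omega=\eta\wedge\Omega$ for some $1$-form $\eta$, and the *Godbillon–Vey number* is $\int\eta\wedge(d\eta)^n$.

Let $(M,g)$ be a closed connected oriented manifold of dimension $n+1$ and negative curvature. The weak stable foliation of its geodesic flow has codimension $n$ in the unit tangent bundle $SM$. We orient $SM$ by $\theta_0\wedge(d\theta_0)^n$, where $\theta_0$ is the canonical contact form.

For $v\in SM$, let $U(v)$ be the Hessian, restricted to $v^\perp$, of the Busemann function of the forward endpoint of $v$. This tensor determines the tangent spaces of the leaves. It is usually not of class $C^2$.

Call $g$ *admissible* if $U$ is of class $C^{1+\alpha}$ for some $\alpha>n/(n+1)$. The Godbillon–Vey number $\mathrm{GV}(g)$ of the foliation is then still defined. This extension to Hölder data goes back to Hurder and Katok [HK], and we recall it in Chapter 2. By a theorem of Hasselblatt [H], if the sectional curvature lies in $[-b^2,-a^2]$, then $U$ is of class $C^r$ for all $r<2a/b$. So $g$ is admissible whenever $a/b>(2n+1)/(2n+2)$.

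On a surface every negatively curved metric is admissible, and
$$
\mathrm{GV}(g)=4\pi^2|\chi(M)|+3\int_{SM}(VU)^2, \tag{1}
$$
where $V$ is the derivative along the fibres. This formula is due to Mitsumatsu [M], and in this generality to Hurder and Katok [HK]. They used it to show that $\mathrm{GV}(g)$ varies with $g$, and that it takes the extreme value $4\pi^2|\chi(M)|$ only when the curvature is constant.

Three questions arise for $n\ge2$.

a) What replaces formula (1)?

b) Does $\mathrm{GV}(g)$ depend on $g$, and what values does it take?

c) Is it minimal at a hyperbolic metric, and does its value characterize that metric?

To our knowledge they have remained open. Foulon and Hasselblatt [FH] define Godbillon–Vey invariants of maximal isotropic $C^2$ foliations in all dimensions, but their Mitsumatsu formula concerns Finsler surfaces. Paternain's computation [P] concerns thermostats on surfaces. We answer the three questions.

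**2. The formula in any dimension.** On each round sphere $S_xM$, the tensor $U$ is a field of symmetric endomorphisms of the tangent bundle. Let $\operatorname{div}U$ be its divergence on that sphere. Set
$$
Z_x:S_xM\longrightarrow T_xM,\qquad Z_x(v):=(\operatorname{tr}U(v))\,v-\operatorname{div}U(v). \tag{2}
$$
Let $\mathrm{Vol}(Z_x)$ be the signed volume enclosed by this hypersurface. For a map of class $C^\alpha$ with $\alpha>n/(n+1)$, it is defined by continuity (Lemma 2.1).

**Theorem 1.1.** *For every admissible metric,*
$$
\mathrm{GV}(g)=(n+1)!\int_M\mathrm{Vol}(Z_x)\,dx .
$$

For $n=1$ this is (1). For a metric $g_0$ of curvature $-1$ one has $Z_x(v)=nv$, so $\mathrm{GV}(g_0)=n!\,n^{n+1}\operatorname{vol}(SM)$.

The vector $Z_x(v)$ is the logarithmic gradient in $x$ of the visual measure on the sphere at infinity. Theorem 1.1 is therefore an infinitesimal form of Bott's cocycle [B]. For the invariant measures attached to the points of a symmetric space, the description of the differentiated cocycle as the volume of a cone is due to Goncharov ([G], Sections 5.5 and 7.1).

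**3. The range.** The main result is the following.

**Theorem 1.2.** *Let $(M,g_0)$ be a closed oriented hyperbolic manifold of dimension $n+1\ge3$. For every $a\in\mathbb R$ and every $\rho>0$ there is $f\in C^\infty(M)$ with $\|f\|_{C^2}<\rho$ such that $g=e^{2f}g_0$ is admissible, has non-constant curvature, and satisfies $\mathrm{GV}(g)=a$.*

So under any pinching assumption the Godbillon–Vey number is unbounded in both directions. It can vanish, and it can equal the hyperbolic value when the curvature is not constant. By structural stability, all these foliations are homeomorphic to the one of $g_0$.

**4. What remains of rigidity.** The conclusion changes if we control more derivatives.

**Theorem 1.3.** *Let $(M,g_0)$ be as in Theorem 1.2. There are $k$ and $\rho>0$ such that for smooth $f$ with $\|f\|_{C^k}<\rho$, the metric $g=e^{2f}g_0$ is admissible and*
$$
\frac{\mathrm{GV}(g)}{\mathrm{GV}(g_0)}\ \ge\ 1+\frac{n-1}{8n}\cdot\frac1{\operatorname{vol}M}\int_M(\Delta f)^2 .
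$$
*Here the Laplacian and the volume are those of $g_0$. In particular, $\mathrm{GV}(g)=\mathrm{GV}(g_0)$ only if $f$ is constant.*

We do not decide whether $g_0$ is a local minimum in non-conformal directions.

**5. Outline.** Perturb the curvature by an amount $\kappa$ in a ball of radius $\varepsilon\ll\kappa$. The $j$-th derivative of $U$ changes by about $\kappa\varepsilon^{1-j}$, on a set of measure about $\varepsilon^n$. The term of degree $n+1$ in Theorem 1.1 then dominates, and $\mathrm{GV}$ changes by a multiple of $\kappa^{n+1}\varepsilon$.

The multiple is a Monge–Ampère energy of an X-ray transform of the perturbation. It is non-negative for $n=1$, but takes both signs for $n\ge2$. Adding the contributions of many balls gives Theorem 1.2.

Theorem 1.1 is proved in Chapter 2. Chapter 3 contains the estimates used in Chapters 4 and 5, which are independent of each other.

## 2 The Godbillon–Vey number as a volume

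**1. Hölder forms.** Fix $\alpha\in(\frac n{n+1},1)$. For smooth $1$-forms on a closed oriented $(2n+1)$-manifold put
$$
J(\eta_0,\dots,\eta_n):=\int\eta_0\wedge d\eta_1\wedge\dots\wedge d\eta_n .
$$
By the Stokes formula $J$ is symmetric. The next lemma is a known version of Young's integral [Y]; compare [BN].

**Lemma 2.1.** *One has $|J(\eta_0,\dots,\eta_n)|\le C\prod\|\eta_i\|_{C^\alpha}$, and $J$ extends to $C^\alpha$ forms with the same bound. The same holds for the expression $\int_{S^n}h_0\,dh_1\wedge\dots\wedge dh_n$ in $n+1$ functions.*

**Proof.** Let $\eta^{[r]}$ be the mollification of $\eta$ at scale $r$, made in charts and glued by a partition of unity. Then $\eta^{[r]}-\eta=O(r^\alpha)$ and $d\eta^{[r]}=O(r^{\alpha-1})$. Taking differences at dyadic scales, we write each form as a sum whose $k$-th term is $O(2^{-k\alpha})$ and has differential $O(2^{k(1-\alpha)})$.

Expand $J$ and group the terms by the largest index $k$. By symmetry we may leave a factor of index $k$ undifferentiated. The $k$-th group is then $O(2^{-k\alpha+nk(1-\alpha)})$, which is summable.

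Mollifications converge in $C^{\alpha'}$ for $\alpha'<\alpha$, so the bound with exponent $\alpha'>n/(n+1)$ defines the extension. The second expression is skew-symmetric, and the same argument applies. The lemma is proved.

**Lemma 2.2.** *Let a foliation be defined by a $C^{1+\alpha}$ form $\Omega$, and let $d\Omega=\eta\wedge\Omega$ with $\eta\in C^\alpha$. Then $J(\eta,\dots,\eta)$ depends only on the foliation.*

**Proof.** Replacing $\Omega$ by $\pm e^h\Omega$ adds $dh$ to $\eta$, which does not change $J$. The remaining freedom is to add a $C^\alpha$ form $\zeta$ vanishing on the leaves. All the forms $\eta+s\zeta$ satisfy the hypothesis, so it suffices to show that $J(\zeta,\eta,\dots,\eta)=0$.

In a chart put $E=(\eta\wedge\Omega)^{[r]}-\eta^{[r]}\wedge\Omega^{[r]}$. This does not change if we subtract from $\eta$ and $\Omega$ their values at a given point. Hence $E$ and $dE$ are $O(r^\alpha)$. Apply $d$ to the identity $d\Omega^{[r]}=\eta^{[r]}\wedge\Omega^{[r]}+E$ and use $\Omega^{[r]}-\Omega=O(r)$. We get
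$$
d\eta^{[r]}\wedge\Omega=O(r^\alpha).
$$
Gluing the charts adds an error of the same size.

So, up to errors $O(r^\alpha)$, both $d\eta^{[r]}$ and $\zeta^{[r]}$ lie in the ideal of forms vanishing on the leaves. The $(n+1)$-st power of this ideal is zero. Thus $\zeta^{[r]}\wedge(d\eta^{[r]})^n=O(r^{\alpha+n(\alpha-1)})$, which tends to $0$. The lemma is proved.

The number $J(\eta,\dots,\eta)$ is by definition the Godbillon–Vey number.

**2. The frame bundle.** Let $FM$ be the bundle of oriented orthonormal frames $(e_0,\dots,e_n)$. It projects to $SM$ by $v=e_0$. The indices $i,j,k$ of tensors run from $1$ to $n$, and repeated indices are summed.

Let $\theta_0,\dots,\theta_n$ be the canonical forms, $\omega_{ab}=\langle\nabla e_b,e_a\rangle$ the connection forms, and $\omega_i:=\omega_{i0}$. Let $X,H_i,V_i$ be the vector fields dual to $\theta_0,\theta_i,\omega_i$ and annihilated by all the $\omega_{jk}$. Thus $X$ generates the frame flow, $V_ie_0=e_i$, and $V_ie_j=-\delta_{ij}e_0$. The components of $\operatorname{div}U$ are $V_iU_{ij}$.

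Let $Z=p\,e_0+T_je_j$ be any smooth fibre-preserving map $SM\to TM$. Its derivatives along the fibres are
$$
\partial_iZ=(V_ip-T_i)\,e_0+(p\,\delta_{ij}+V_iT_j)\,e_j . \tag{3}
$$
Put $\eta_Z:=p\,\theta_0+T_j\theta_j$. Then $d\eta_Z=\omega_i\wedge\eta_{\partial_iZ}$ modulo the forms $\theta_a\wedge\theta_b$, and these do not contribute to $\eta_z\wedge(d\eta_Z)^n$. So for two such maps $z$ and $Z$,
$$
J(\eta_z,\eta_Z,\dots,\eta_Z)=n!\int_{SM}\det(z,\partial_1Z,\dots,\partial_nZ)\,dL_g, \tag{4}
$$
where $dL_g=dx\,dv$ is the Liouville measure.

Set $\mathcal V(Z):=J(\eta_Z,\dots,\eta_Z)/n!$. Then
$$
\mathcal V(Z)=(n+1)\int_M\mathrm{Vol}(Z_x)\,dx, \tag{5}
$$
and by Lemma 2.1 this persists for $Z\in C^\alpha$. For a smooth family of maps, (4) and the symmetry of $J$ give
$$
\frac d{ds}\mathcal V(Z_s)=(n+1)\int_{SM}\det(\dot Z_s,\partial_1Z_s,\dots,\partial_nZ_s)\,dL_g. \tag{6}
$$

**3. Proof of Theorem 1.1.** A weak stable leaf is locally the graph of minus the gradient of a Busemann function. So the foliation is given by the equations
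$$
\sigma_i:=\omega_i+U_{ij}\theta_j=0,
$$
and $\Omega=\sigma_1\wedge\dots\wedge\sigma_n$ descends to $SM$.

We may compute modulo the $\omega_{jk}$. Then $d\omega_i$ is a combination of the $\theta_a\wedge\theta_b$, and $d\theta_j\equiv\theta_0\wedge\omega_j$. Substituting $\omega_k=\sigma_k-U_{kj}\theta_j$, we get
$$
d\sigma_i\equiv\bigl(U_{ik}\theta_0-(V_kU_{ij})\theta_j\bigr)\wedge\sigma_k+(\text{terms in }\theta_a\wedge\theta_b).
$$
The last terms are zero, since $d\sigma_i$ vanishes on the preimages of the leaves. Taking the trace gives $d\Omega=\eta_Z\wedge\Omega$, with $Z$ as in (2). Hence $\mathrm{GV}(g)=n!\,\mathcal V(Z)$, and (5) applies. The theorem is proved.

**Example.** For $n=1$, formula (3) gives $\det(Z,\partial Z)=U^2-U\,V^2U+2(VU)^2$. Its integral is $\int U^2+3\int(VU)^2$. The Riccati equation and the Gauss–Bonnet formula give $\int U^2=4\pi^2|\chi(M)|$. This is (1).

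## 3 The Riccati equation of a conformal perturbation

**1. The set up.** From now on $g_0$ has curvature $-1$ and $g=e^{2f}g_0$. We identify the two frame bundles by rescaling. This does not change the fields $V_i$.

The letters $X,H_i$ refer to $g_0$, and $f_a,f_{ab}$ denote the components of the $g_0$-gradient and Hessian of $f$. Let $\varphi_0^t$ be the frame flow of $g_0$. One has $[V_i,X]=H_i$ and $[H_i,X]=V_i$. We give $FM$ the metric in which the forms $\theta_a,\omega_{ab}$ ($a<b$) of $g_0$ are orthonormal, so that $|D\varphi_0^t|\le e^t$ for $t\ge0$.

The frame flow $\varphi^t$ of $g$ is generated by
$$
X_g=e^{-f}(X+f_jV_j).
$$
Write the matrix of the curvature operator $R_g(\cdot,e_0)e_0$ as $-I+Q$. By the formula for a conformal change,
$$
Q_{ij}=\delta_{ij}-e^{-2f}\Bigl(f_{ij}-f_if_j+\bigl(1+f_{00}-f_0^2+|\nabla f|^2\bigr)\delta_{ij}\Bigr). \tag{7}
$$
For $W:=U-I$ the Riccati equation reads
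$$
X_gW=2W+W^2+Q. \tag{8}
$$

We truncate it at a finite time. For $e\in FM$ and $\tau\ge0$, put $q(t)=Q(\varphi^te)$ and solve
$$
w'=2w+w^2+q,\qquad w(\tau)=0 .
$$
Set $W^\tau(e):=w(0)$. Let $Z^\tau$ be given by (2), with $I+W^\tau$ in place of $U$. Thus
$$
Z^\tau=nv+z,\qquad z=u\,e_0+T_je_j,\qquad u=\operatorname{tr}W^\tau,\qquad T_j=-V_iW^\tau_{ij}. \tag{9}
$$

**2. The estimates.** Let $0<\kappa,\varepsilon\le1$ and $m\ge1$. Let $B\subset M$ be a closed set, and let $\chi_B$ be its indicator function, lifted to $FM$. Consider the following condition.

**(H)** The function $f$ is supported in $B$, and $|\nabla^jf|\le\kappa\varepsilon^{2-j}$ for $0\le j\le5$. In any time interval of length $1$, every $g$-geodesic spends time at most $m\varepsilon$ in $B$.

Fix $\delta=1/(2n+2)$ and $\alpha\in(\frac n{n+1},1-\delta)$. Below, $D^j$ denotes the derivative of order $j$ with respect to $e\in FM$.

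**Proposition 3.1.** *Assume (H), with $\kappa$ small enough in terms of $g_0$ and $m$. Then $W^\tau$ is defined for all $\tau$, and for $j=0,1,2$,*
$$
|D^j\partial_\tau W^\tau(e)|\le C\kappa\varepsilon^{-j}e^{(j-2+\delta)\tau}\chi_B(\varphi^\tau e),\qquad
|D^jW^\tau|\le C\kappa\varepsilon^{1-j}e^{\delta\tau}. \tag{10}
$$
*Moreover,*
$$
\|W-W^\tau\|_{C^{1+\alpha}}\le C\kappa\varepsilon^{-2}e^{-(1-\alpha-\delta)\tau}. \tag{11}
$$
*The constants depend only on $g_0$, $m$ and $\alpha$. In particular, $g$ is admissible and $n!\,\mathcal V(Z^\tau)\to\mathrm{GV}(g)$ as $\tau\to\infty$.*

**Proof.** We have
$$
|D^j(X_g-X)|\le C\kappa\varepsilon^{1-j}\chi_B\quad(j\le2),\qquad
|D^jQ|\le C\kappa\varepsilon^{-j}\chi_B\quad(j\le3). \tag{12}
$$
So $g$ has negative curvature, and $|D\varphi^t|\le e^{\Lambda t}$ with $\Lambda=1+C\kappa$.

By (H), the integral of $|D^2X_g|$ over an orbit segment of length $1$ is bounded. Hence the maps $\varphi^t$ with $0\le t\le1$ are uniformly bounded in $C^2$. The chain rule gives $|D^2\varphi^t|\le Ce^{2\Lambda t}$ for all $t\ge0$. Therefore
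$$
|D^jq(t)|\le C\kappa\varepsilon^{-j}e^{j\Lambda t}\chi_B(\varphi^te),\qquad j\le2 .
$$

The equation for $w$ is equivalent to
$$
w(t)=-\int_t^\tau e^{-2(s-t)}\bigl(q(s)+w(s)^2\bigr)\,ds. \tag{13}
$$
By (H) and a continuity argument, $w$ exists on $[0,\tau]$ and $|w|\le C\kappa\varepsilon$. The linearized equation then contracts in backward time at a rate of at least $2-C\kappa$. Its source terms for $Dw$ and $D^2w$ are bounded by $|Dq|$ and by $|D^2q|+2|Dw|^2$ respectively. Using (H) again, we obtain
$$
|D^jw(t)|\le C\kappa\varepsilon^{1-j}e^{j\Lambda\tau},\qquad 0\le t\le\tau,\quad j\le2. \tag{14}
$$

The function $\partial_\tau w$ solves the homogeneous linearized equation, with value $-q(\tau)$ at $t=\tau$. Let $Y'=-(I+w)Y$ and $Y(0)=I$. Then $Y^*(\partial_\tau w)Y$ does not depend on $t$, so
$$
\partial_\tau W^\tau=-Y(\tau)^*\,q(\tau)\,Y(\tau).
$$
Variation of constants and (14) give
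$$
|D^jY(\tau)|\le C(1+\tau)^j\varepsilon^{-j}e^{(j\Lambda-1+C\kappa)\tau}.
$$
For small $\kappa$, the Leibniz rule now yields the first bound in (10). The second follows by integrating in $\tau$ and using (H).

Interpolating between $j=1$ and $j=2$, we get $\|\partial_\tau W^\tau\|_{C^{1+\alpha}}\le C\kappa\varepsilon^{-2}e^{(\alpha-1+\delta)\tau}$. So $W^\tau$ converges at the rate (11). The limit is a uniformly small solution of (8). The corresponding Jacobi fields decay, so they are the stable ones, and the limit is $U-I$. The proposition is proved.

## 4 The range of the Godbillon–Vey number

In this chapter $n\ge2$.

**1. An energy of the X-ray transform.** Let $P$ be a smooth function with compact support in the open unit ball of $\mathbb R^{n+1}$. For $\xi\in S^n$ and $y\in\xi^\perp$ set
$$
P_\xi(y):=\int_{\mathbb R}P(y+s\xi)\,ds,\qquad G_\xi:=\operatorname{tr}D^2P_\xi,
$$
and define
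$$
\mathcal E(P):=\int_{S^n}\int_{\xi^\perp}G_\xi\,\det(-D^2G_\xi)\,dy\,d\xi .
$$

**Proposition 4.1.** *There are linearly independent functions $P^+,P^-$ with $\mathcal E(P^+)>0>\mathcal E(P^-)$.*

**Proof.** The Fourier transform of $G_\xi$ is the restriction to $\xi^\perp$ of $\Phi(k):=-|k|^2\widehat P(k)$. Expand the determinant by the Cauchy–Binet formula, and put $k_0=-k_1-\dots-k_n$. The inner integral in $\mathcal E$ becomes a positive constant times
$$
\int_{(\xi^\perp)^n}|k_1\wedge\dots\wedge k_n|^2\prod_{j=0}^n\Phi(k_j)\,dk_1\cdots dk_n .
$$
The linear Blaschke–Petkantschin formula ([SW], Theorem 7.2.1) says that the measures $|k_1\wedge\dots\wedge k_n|\,dk$ on $(\xi^\perp)^n$, integrated over $\xi$, give a positive multiple of Lebesgue measure on $(\mathbb R^{n+1})^n$. So for some $c_n>0$,
$$
\mathcal E(P)=c_n\int_{(\mathbb R^{n+1})^n}|k_1\wedge\dots\wedge k_n|\prod_{j=0}^n\Phi(k_j)\,dk_1\cdots dk_n. \tag{15}
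$$

Choose independent vectors $a_1,\dots,a_n$ and put $a_0=-a_1-\dots-a_n$. Choose a non-zero bump function $\beta\ge0$ and signs $s_j=\pm1$. For large $R$ take
$$
P(x)=\beta(x)\sum_{j=0}^ns_j\cos(R\,a_j\cdot x).
$$
Then (15) is a sum of terms indexed by tuples $(b_0,\dots,b_n)$ with entries in $\{\pm a_0,\dots,\pm a_n\}$. The term for a given tuple contains the factor $\prod\widehat\beta(k_i-Rb_i)$.

If $\sum b_i\ne0$, the term decays faster than any power of $R$. If $\sum b_i=0$, substitute $k_i=Rb_i+l_i$. Up to an error $O(R^{3n+1})$, the term equals a positive constant times
$$
(-1)^{n+1}R^{3n+2}\,|b_1\wedge\dots\wedge b_n|\prod_i|b_i|^2\int\beta^{n+1},
$$
multiplied by the signs attached to the $b_i$.

Every linear relation among the $a_j$ is a multiple of $\sum a_j=0$. So a tuple with sum zero either is a permutation of $\pm(a_0,\dots,a_n)$, or splits into pairs of opposite vectors. In the second case it spans a space of dimension at most $(n+1)/2<n$, and the wedge product vanishes. Hence
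$$
\mathcal E(P)=c'(-1)^{n+1}s_0\cdots s_n\,R^{3n+2}+O(R^{3n+1}),\qquad c'>0 .
$$
The two choices of $s_0$, with the other signs fixed, give $P^\pm$. The proposition is proved.

**2. Placing the balls.** Fix $c,\tau>0$ and put
$$
\kappa=\varepsilon^{1/(4n+4)},\qquad N=\lfloor c\,\varepsilon^{-5/4}\rfloor .
$$
As $\varepsilon\to0$ we have
$$
\kappa\to0,\qquad \kappa/\varepsilon\to\infty,\qquad N\varepsilon^n\to0,\qquad N\kappa^{n+1}\varepsilon\to c. \tag{16}
$$

**Lemma 4.2.** *For small $\varepsilon$ there are points $p_1,\dots,p_N\in M$ such that the $g_0$-balls $B_i=B(p_i,2\varepsilon)$ have the following properties.*

*a) They are disjoint.*

*b) No $g_0$-geodesic segment of length $1$ meets more than $4n$ of them.*

*c) Let $\Sigma$ be the set of $v\in SM$ whose $g_0$-geodesic on $[0,\tau]$, lifted to the universal cover, meets two different lifted balls. Then $\Sigma$ has measure $o(N\varepsilon^n)$.*

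**Proof.** Choose the points independently and uniformly. Property a) fails with probability $O(N^2\varepsilon^{n+1})=O(\varepsilon^{1/2})$.

There is a family of $O(\varepsilon^{-2n-1})$ unit segments approximating every unit segment to within $\varepsilon$. A given segment passes within $3\varepsilon$ of $4n+1$ of the points with probability $O((N\varepsilon^n)^{4n+1})=O(\varepsilon^{3(4n+1)/4})$. So b) fails with probability $o(1)$.

The vectors whose segment meets two balls with different indices form a set of expected measure $O(N^2\varepsilon^{2n})$. With probability at least $1/2$, its measure is at most twice the expectation.

It remains to consider two lifts of the same ball. A given lift has a bounded number of other lifts within distance $\tau+1$, and their centres are separated by at least the systole. The segments meeting two such lifts have measure $O(\varepsilon^{2n})$. This case therefore contributes $O(N\varepsilon^{2n})$. The lemma is proved.

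Identify each $T_{p_i}M$ isometrically with $\mathbb R^{n+1}$, and set
$$
f(x):=\kappa\varepsilon^2P\bigl(\varepsilon^{-1}\exp_{p_i}^{-1}x\bigr)\ \text{ on }B_i,\qquad f:=0\ \text{ elsewhere}. \tag{17}
$$
Let $B$ be the union of the closed balls of radius $\varepsilon$ about the $p_i$. We take $\|P\|_{C^5}$ below a fixed small constant, so that the bounds on $f$ in (H) hold.

By (12), on a bounded time interval the flows $\varphi^t$ and $\varphi_0^t$ differ by $O(\kappa\varepsilon)=o(\varepsilon)$. So whenever the $g$-geodesic is in $B$, the $g_0$-geodesic with the same initial vector is in some $B_i$. In unit time the latter meets at most $4n$ balls, each a bounded number of times. Thus (H) holds for small $\varepsilon$, with $m$ depending only on $g_0$.

**3. The main computation.**

**Proposition 4.3.** *Let $g=e^{2f}g_0$, with $f$ as in (17).*

*a) There is a constant $C_0$, depending only on $g_0$, such that for small $\varepsilon$,*
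$$
\bigl|\mathrm{GV}(g)/n!-\mathcal V(Z^\tau)\bigr|\le C_0\,c\,e^{-\tau/2}.
$$

*b) For fixed $c$, $\tau$ and $P$,*
$$
\lim_{\varepsilon\to0}\mathcal V(Z^\tau)=\frac{\mathrm{GV}(g_0)}{n!}+c\,\Bigl(\frac{1-e^{-2\tau}}2\Bigr)^{2n+1}\mathcal E(P).
$$

**Proof.** a) Apply (6) to the family $Z^s$, $s\ge\tau$. By (3) and (9), the integrand is the determinant of
$$
\begin{pmatrix}\dot u& V_iu-T_i\\ \dot T_j&(n+u)\delta_{ij}+V_iT_j\end{pmatrix}.
$$
By (10), and since $\kappa/\varepsilon\ge1$, its four blocks are bounded by $Ce^{\delta s}$ times
$$
\begin{pmatrix}\kappa\, e^{-2s}\,\chi_B\circ\varphi^s&\kappa\\ \kappa\varepsilon^{-1}e^{-s}\,\chi_B\circ\varphi^s&\kappa\varepsilon^{-1}\end{pmatrix}.
$$
As $(n+1)\delta=1/2$, the determinant is at most $C\kappa^{n+1}\varepsilon^{-n}e^{-s/2}\chi_B\circ\varphi^s$ in absolute value.

The geodesic flow of $g$ preserves $L_g$, so $\int\chi_B\circ\varphi^s\,dL_g\le CN\varepsilon^{n+1}$. Therefore
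$$
\Bigl|\frac d{ds}\mathcal V(Z^s)\Bigr|\le CN\kappa^{n+1}\varepsilon\,e^{-s/2}\le Cc\,e^{-s/2}.
$$
Integrating from $\tau$ to $\infty$ gives a).

b) The number $\mathcal V(nv)=n^{n+1}L_g(SM)$ tends to $\mathrm{GV}(g_0)/n!$. By (6),
$$
\mathcal V(Z^\tau)-\mathcal V(nv)=(n+1)\int_0^1\!\!\int_{SM}\det\begin{pmatrix}u& s(V_iu-T_i)\\ T_j&(n+su)\delta_{ij}+sV_iT_j\end{pmatrix}dL_g\,ds. \tag{18}
$$
The integrand is $O(\kappa^{n+1}\varepsilon^{1-n})$. It vanishes unless the $g_0$-geodesic of $v$ meets one of the $B_i$ during $[0,\tau]$.

By (16), we may discard any set of measure $o(N\varepsilon^n)$. We discard $\Sigma$, and also the vectors whose $g_0$-geodesic lies in a ball at time $0$ or at time $\tau$. The latter have measure $O(N\varepsilon^{n+1})$. Each remaining vector that contributes crosses exactly one ball, exactly once.

*Coordinates.* Let $p$ be the centre of this ball. Let the geodesic be closest to $p$ at time $t\in(0,\tau)$, at the point $\exp_p(\varepsilon y)$. Let $\xi$ be its direction there, transported to $p$. Then $y\in\xi^\perp$, $|y|<2$, and
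$$
dL_g=(1+o(1))\,\varepsilon^n\,dt\,dy\,d\xi .
$$
The vectors $e_1,\dots,e_n$, transported along the geodesic and then to $p$, provide coordinates on $\xi^\perp$.

*The leading term of $W^\tau$.* We claim that for $l=0,1,2$, uniformly on the remaining set,
$$
V_{i_1}\cdots V_{i_l}W^\tau=\kappa\varepsilon^{1-l}\Bigl(e^{-2t}(\sinh t)^l\;\partial_{i_1}\cdots\partial_{i_l}D^2P_\xi(y)+o(1)\Bigr). \tag{19}
$$
Use (13) to express $W^\tau=w(0)$. By (14), the term $w^2$ contributes $O(\kappa^2\varepsilon^{2-l})$.

On $[0,\tau]$ the two flows differ by $o(\varepsilon)$, their first derivatives differ by $O(\kappa)$, and their second derivatives are bounded. By (12), replacing $Q\circ\varphi^s$ by $Q\circ\varphi_0^s$ changes the $l$-th derivative by $o(\kappa\varepsilon^{-l})$, and does so only during a time $O(\varepsilon)$. So we may make this replacement.

For any function $h$ on $FM$,
$$
V_i(h\circ\varphi_0^s)=(\sinh s\,H_ih+\cosh s\,V_ih)\circ\varphi_0^s .
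$$
Applied to $Q$, each $H_i$ produces a factor $\varepsilon^{-1}$, while $V_i$ does not. So only the $H_i$ contribute to the leading term.

Put $s=t+\varepsilon\sigma$. By (7) and (17), the leading term of $Q_{ij}$ along the geodesic is
$$
-\kappa\,(\partial_i\partial_jP+\delta_{ij}\partial_\xi^2P)(y+\sigma\xi).
$$
The leading terms of its horizontal derivatives are obtained by applying $\varepsilon^{-1}\partial_k$. The term with $\partial_\xi^2P$ integrates to zero in $\sigma$. This proves (19).

*The integral.* Write $G=G_\xi$ and $A=-D^2G$. By (19), to leading order,
$$
u=\kappa\varepsilon e^{-2t}G,\qquad V_iu=-T_i=\kappa e^{-2t}\sinh t\;\partial_iG,\qquad V_iT_j=\kappa\varepsilon^{-1}e^{-2t}\sinh^2t\;A_{ij}.
$$
Since $\kappa/\varepsilon\to\infty$, the term $(n+su)\delta_{ij}$ in (18) is negligible. The determinant equals
$$
\kappa^{n+1}\varepsilon^{1-n}\Bigl(s^ne^{-2(n+1)t}\sinh^{2n}t\,\bigl(G\det A+2\langle\operatorname{adj}(A)\nabla G,\nabla G\rangle\bigr)+o(1)\Bigr).
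$$
The adjugate of a Hessian is divergence free, so
$$
\int\langle\operatorname{adj}(A)\nabla G,\nabla G\rangle\,dy=n\int G\det A\,dy .
$$

By Lemma 4.2 b), each vector corresponds to a bounded number of parameter values $(p,t,y,\xi)$. So restoring the discarded parameter values costs $o(1)$. Summing over the $N$ balls, we find that (18) tends to
$$
c\,\mathcal E(P)\,(2n+1)\int_0^\tau e^{-2(n+1)t}\sinh^{2n}t\,dt .
$$
With $b(t)=(1-e^{-2t})/2$, the last integrand is $b'b^{2n}$. The proposition is proved.

**4. Proof of Theorem 1.2.** Take $P^\pm$ from Proposition 4.1, multiplied by a small positive constant. Choose $\tau$ so large that
$$
C_0e^{-\tau/2}<\frac12\Bigl(\frac{1-e^{-2\tau}}2\Bigr)^{2n+1}\min|\mathcal E(P^\pm)| .
$$
Let $g_s$, $0\le s\le1$, be the metric given by (17) for $P=(1-s)P^-+sP^+$, with the same points $p_i$ for all $s$. Choose $c$ large, and then $\varepsilon$ small. By Proposition 4.3, the Godbillon–Vey number is less than $a$ at $s=0$ and greater than $a$ at $s=1$. Along the whole path $\|f\|_{C^2}\le C\kappa<\rho$.

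Condition (H) holds uniformly in $s$. By (11) and Lemma 2.1, the function $s\mapsto\mathrm{GV}(g_s)$ is a uniform limit of continuous functions. So it takes the value $a$.

The corresponding $f$ is not zero, since $P^+$ and $P^-$ are independent. The metric has curvature $-1$ outside $B$. By the maximum principle, a conformal class on a closed manifold contains at most one metric of curvature $-1$. So the curvature is not constant. The theorem is proved.

## 5 The second variation at a hyperbolic metric

We compute the second variation one representation at a time, as Flaminio [F] did for the entropies. We then absorb the remainder by interpolation, as in [GL].

Scaling the metric does not change the foliation, so we assume that $f$ has mean zero. We divide all measures by the total mass of the corresponding measure for $g_0$. The symbols $\langle\,,\rangle$ and $\|\cdot\|$ refer to $L^2(FM)$ for $g_0$.

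**1. The Taylor expansion.** Put $\kappa=\|f\|_{C^5}$. Condition (H) holds with $\varepsilon=m=1$ and $B=M$. By (11) with $\tau=0$, we have $\|W\|_{C^{1+\alpha}}\le C\kappa$.

Define $u$ and $T$ by (9), with $W$ in place of $W^\tau$, and expand $\mathcal V(nv+z)$ in $z$. By Lemma 2.1, the terms of degree at least $3$ are $O(\kappa^3)$. The other terms are read off from (18), after an integration by parts along the fibres. We get
$$
\frac{\mathrm{GV}(g)}{\mathrm{GV}(g_0)}=\int\Bigl(1+\frac{n+1}n\,u\Bigr)dL_g+\frac{n+1}{n^2}\,\mathcal A(W)+O(\kappa^3),
$$
where
$$
\mathcal A(W):=\frac n2\|u\|^2-\langle V_ju,T_j\rangle+\frac12\|T\|^2 .
$$

The trace of (8) gives $\int(2u+|W|^2+\operatorname{tr}Q)\,dL_g=0$. The average of $\operatorname{tr}Q$ over a fibre is $n+\mathrm{Scal}_g/(n+1)$, and
$$
\int\mathrm{Scal}_g\,d\mathrm{vol}_g=\int e^{(n-1)f}\bigl(n(n-1)|\nabla f|^2-n(n+1)\bigr)\,d\mathrm{vol}_{g_0}.
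$$
Hence
$$
\int\Bigl(1-\frac{n+1}{2n}\operatorname{tr}Q\Bigr)dL_g=1-\frac{n-1}2\bigl(\|\nabla f\|^2+(n+1)\|f\|^2\bigr)+O(\kappa^3).
$$

Next we replace $W$ by its linearization. Let $Q^1_{ij}=(2f-f_{00})\delta_{ij}-f_{ij}$, and put
$$
W^1:=(X-2)^{-1}Q^1=-\int_0^\infty e^{-2t}\,Q^1\circ\varphi_0^t\,dt .
$$
Then $\|W^1\|_{C^{1+\alpha}}\le C\kappa$. The flows $\varphi^t$ and $\varphi_0^t$ differ by $O(\kappa e^{t})$, so (13) gives $\|W-W^1\|_{C^0}\le C\kappa^2$. Since $\alpha>1/2$, interpolation gives $\|W-W^1\|_{C^1}\le C\kappa^{4/3}$. Therefore
$$
\frac{\mathrm{GV}(g)}{\mathrm{GV}(g_0)}=1+\mathcal H(f)+O(\kappa^{7/3}), \tag{20}
$$
where $\mathcal H$ is the quadratic form
$$
\mathcal H(f):=-\frac{n-1}2\bigl(\|\nabla f\|^2+(n+1)\|f\|^2\bigr)-\frac{n+1}{2n}\|W^1\|^2+\frac{n+1}{n^2}\mathcal A(W^1). \tag{21}
$$

**2. Positivity.**

**Proposition 5.1.** *One has $\mathcal H(f)\ge\dfrac{n-1}{4n}\|\Delta f\|^2$.*

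**Proof.** The group $SO_0(n+1,1)$ acts on $FM$. Orthogonal eigenfunctions of the Laplacian generate orthogonal subrepresentations of $L^2(FM)$. So they are orthogonal for $\mathcal H$, which is continuous in the $C^5$ norm. We may therefore assume that $f$ is an eigenfunction with $\|f\|=1$ and
$$
(X^2+H_jH_j)f=-\lambda f,\qquad\lambda>0 .
$$
In this proof, $u$ and $T$ are those of $W^1$.

*Commutation relations.* Put $S_j=H_j-V_j$ and $S_j^+=H_j+V_j$. The fields $S_j$ commute with each other, and $S_j(h\circ\varphi_0^t)=e^{-t}(S_jh)\circ\varphi_0^t$. The Casimir operator acts on $SO(n)$-invariant functions as $X^2+H_jH_j-V_jV_j$. So on the translates $f\circ\varphi_0^t$ and their superpositions,
$$
S_j^+S_j=-\lambda-X^2-nX. \tag{22}
$$

*The spherical function.* The function $\psi(t)=\langle f\circ\varphi_0^t,f\rangle$ is even, decays exponentially, and satisfies
$$
\psi''+n\coth t\,\psi'+\lambda\psi=0,\qquad\psi(0)=1 .
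$$
Put
$$
\ell_0=\int_0^\infty\psi\,dt,\qquad \ell_2=\int_0^\infty e^{-2t}\psi\,dt,\qquad K=\lambda+4-2n .
$$
Multiplying the differential equation by $1-e^{-2t}$ and integrating by parts, we get
$$
K\ell_2=\lambda\ell_0-2(n-1). \tag{23}
$$
Let $r=(X-2)^{-1}f$ and $h=(X+1)f$. Since $X$ is skew-symmetric,
$$
\langle r,f\rangle=-\ell_2,\qquad\|r\|^2=\frac{\ell_2}2,\qquad\|h\|^2=1+\frac\lambda{n+1}.
$$

*The norm of $W^1$.* We have $S_iS_jf=f_{ij}+\delta_{ij}Xf$. Hence $Q^1_{ij}=-S_iS_jf-\delta_{ij}(X-2)h$, and
$$
W^1_{ij}=Y_{ij}-\delta_{ij}h,\qquad Y_{ij}:=\int_0^\infty S_iS_j(f\circ\varphi_0^t)\,dt .
$$
Let $y=\operatorname{tr}Y$. The $S_j$ commute and are skew-symmetric, so $\|Y\|^2=\|y\|^2$ and $S_iY_{ij}=S_jy$. Further, $(X-2)y=(\lambda+X^2-nX)f$. This gives
$$
y-h=Kr-(n-1)f,\qquad u=Kr-(n-1)(X+2)f. \tag{24}
$$
Using (23), we obtain
$$
\|W^1\|^2=\|y-h\|^2+(n-1)\|h\|^2=\frac{\lambda(\lambda+2n)}2\,\ell_0-\frac{n(n-1)}{n+1}(\lambda+n+1). \tag{25}
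$$

*The term $\mathcal A(W^1)$.* Apply $V_i$ to the equation $(X-2)W^1_{ij}=Q^1_{ij}$. We get
$$
(X-1)T_j=S_iW^1_{ij}-V_iQ^1_{ij}.
$$
Here $S_iW^1_{ij}=S_ju+(n-1)S_jh$. Also $S_jh=f_{0j}$ and $V_iQ^1_{ij}=(n-1)f_{0j}$. Therefore $(X-1)T_j=S_ju$, so
$$
T_j=-\int_0^\infty S_j(u\circ\varphi_0^t)\,dt,\qquad\langle S_ju,T_j\rangle=-\|T\|^2 .
$$
Let $\gamma(t)=\langle u\circ\varphi_0^t,u\rangle$. It is even and decays exponentially, together with its derivatives. Since $V_j=(S_j^+-S_j)/2$, relation (22) gives
$$
\mathcal A(W^1)=\frac n2\|u\|^2-\frac12\langle S_j^+u,T_j\rangle
=\frac n2\gamma(0)+\frac12\int_0^\infty(\lambda\gamma+\gamma''+n\gamma')\,dt
=\frac\lambda4\int_{\mathbb R}\gamma\,dt .
$$
The integration by parts is legitimate: by (24), $u$ is a $C^1$-convergent superposition of smooth functions to which (22) applies.

Since $r=(Xr-f)/2$, formula (24) gives
$$
u=-\tfrac12(\lambda+2n)f+X\bigl(\tfrac K2r-(n-1)f\bigr).
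$$
The second summand contributes only derivatives of decaying functions to $\gamma$. So
$$
\mathcal A(W^1)=\frac{\lambda(\lambda+2n)^2}8\,\ell_0. \tag{26}
$$

*Conclusion.* Substitute (25) and (26) into (21). The terms without $\ell_0$ cancel, and
$$
\mathcal H(f)=\frac{(n+1)\lambda^2(\lambda+2n)}{8n^2}\,\ell_0
=\frac{(n+1)\lambda}{4n^2}\|W^1\|^2+\frac{n-1}{4n}\,\lambda(\lambda+n+1).
$$
The proposition is proved.

**3. Proof of Theorem 1.3.** For large $k$, Sobolev embedding and interpolation give $\kappa\le C\|f\|^{6/7}\|f\|_{C^k}^{1/7}$. Since $f$ has mean zero, $\|f\|\le C\|\Delta f\|$. So the remainder in (20) is at most $C\|\Delta f\|^2\|f\|_{C^k}^{1/3}$. If $\|f\|_{C^k}$ is small, this is at most half of the lower bound in Proposition 5.1. The theorem is proved.
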